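# The semi-invertible Oseledets theorem by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of González-Tokman and Quas that a quasi-compact, strongly measurable cocycle on a separable Banach space, over an invertible ergodic base, has an Oseledets splitting. On a finite time window, Cramer's rule gives explicit projections that commute with the dynamics. An algebraic identity shows that they converge exponentially fast in operator norm as the window grows. Their limits give the fast spaces, the slow spaces, measurability and temperedness together. From ergodic theory we use only the theorems of Poincaré, Birkhoff and Kingman.

## 1. The theorem

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $X$ be a separable real or complex Banach space. Let $(L_\omega)$ be a family of bounded operators on $X$ that is *strongly measurable*: $\omega\mapsto L_\omega v$ is measurable for each $v\in X$. Assume $\log^+\|L_\omega\|\in L^1(\mathbb P)$, and put
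$$L^{(n)}_\omega=L_{\sigma^{n-1}\omega}\cdots L_\omega .$$
By separability, $(\omega,v)\mapsto L_\omega v$ is jointly measurable, so these products are strongly measurable.

We use Kingman's theorem [12] in the following form. If $f_n:\Omega\to[-\infty,\infty)$ are measurable, $f_{m+n}\le f_m+f_n\circ\sigma^m$ and $f_1^+\in L^1$, then almost everywhere
$$\lim_n \frac{f_n}{n}=\lim_n\frac1n\int f_n\,d\mathbb P=\inf_n\frac1n\int f_n\,d\mathbb P\in[-\infty,\infty).$$

Let $B$ be the closed unit ball of $X$. The index of compactness $\|T\|_{\rm ic}$ is the infimum of the $\rho>0$ such that finitely many balls of radius $\rho$ cover $T(B)$. Both $\|T\|$ and $\|T\|_{\rm ic}$ are submultiplicative, and both can be computed from countable dense sets of vectors and centres. Kingman's theorem therefore gives almost sure constants
$$\lambda^*=\lim_n\tfrac1n\log\|L^{(n)}_\omega\|,\qquad \kappa^*=\lim_n\tfrac1n\log\|L^{(n)}_\omega\|_{\rm ic}.$$

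A positive function $g$ is *tempered* if $\frac1n\log g(\sigma^n\omega)\to0$ almost surely as $n\to\pm\infty$. The *Grassmannian* distance between two closed subspaces is the Hausdorff distance between their unit balls.

**Theorem.** *Suppose $\kappa^*<\lambda^*$. There exist $1\le l\le\infty$, positive integers $m_s$, and numbers*
$$\lambda^*=\lambda_1>\lambda_2>\cdots>\kappa^*,$$
*indexed by the integers $1\le s\le l$, with $\lambda_s\to\kappa^*$ if $l=\infty$. On an invariant set of full measure there exist closed subspaces $Y_s(\omega)$ and $V_{s+1}(\omega)$ with the following properties, where $V_1=X$ and $V=\bigcap_sV_{s+1}$.*

**(a) Splitting.** *$V_s=Y_s\oplus V_{s+1}$ and $\dim Y_s=m_s$. Thus $X=Y_1\oplus\dots\oplus Y_s\oplus V_{s+1}$ for every $s$. If $l<\infty$, then $X=Y_1\oplus\dots\oplus Y_l\oplus V$.*

**(b) Equivariance.** *$L_\omega Y_s(\omega)=Y_s(\sigma\omega)$ and $L_\omega V_{s+1}(\omega)\subset V_{s+1}(\sigma\omega)$. Hence $L_\omega V(\omega)\subset V(\sigma\omega)$.*

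**(c) Growth.** *If $v\in V_s(\omega)\setminus V_{s+1}(\omega)$, in particular if $0\ne v\in Y_s(\omega)$, then $\frac1n\log\|L^{(n)}_\omega v\|\to\lambda_s$. If $v\in V(\omega)$, then $\limsup_n\frac1n\log\|L^{(n)}_\omega v\|\le\kappa^*$.*

**(d) Measurability and temperedness.** *The projections associated with the splittings of $X$ in (a) are strongly measurable, and the nonzero ones have tempered norms. Each $Y_s$ is measurable into the Grassmannian, and so is each $V_{s+1}$ if $X^*$ is separable. The family $V$ has measurable graph.*

**(e) Uniqueness.** *Up to null sets, these are the only data satisfying (a)–(c) with measurable $Y_s$.*

This is the main theorem of González-Tokman and Quas [8, Theorem 2.10]. We have made two points in its wording precise. When $l=\infty$, the infinite direct sum means the sequence of finite splittings in (a), which is what [8] constructs. When $X^*$ is not separable, measurability of the slow spaces $V_{s+1}$ means strong measurability of their projections, as in [13]. Section 7 shows that the stronger literal readings of both points are false.

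## 2. Earlier proofs and what is new

Semi-invertible theorems were introduced by Froyland, Lloyd and Quas, first for matrices [5] and then for operators under a continuity hypothesis [6]. The proof in [8] starts from an Oseledets filtration, which Doan [4] derived from the memoir of Lian and Lu [14].

Later proofs use volume growth, in the tradition of Raghunathan [16]. González-Tokman and Quas [9] obtain the splitting for separable reflexive spaces. Blumenthal [1] obtains a filtration for uniformly measurable cocycles. Ghani Varzaneh and Riedel [7] pass from a filtration to a splitting for compact cocycles on fields of Banach spaces.

The simplest earlier proof in full generality that I know is Lee's [13]. It constructs the top fast space as a Grassmannian limit, using the midpoints of windows $[-n,n]$, and then removes one Oseledets space at a time by induction. It needs a version of Kingman's theorem for these windows, which is proved with the backward Vitali lemma.

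Zaidan [17] recently avoided this induction. His proof uses induced volumes, a Banach space substitute for the singular value decomposition, convergence of subspaces and angle estimates. It also gives effective bounds and results on nonseparable spaces, which we do not pursue.

**What is new** is the proof. We approximate the projections themselves, using the explicit formula and bounds of Lemma 2, and compare different windows by identity (8). This removes the following steps.

- There is no prior filtration, and no appeal to the Oseledets theorem for matrices.
- Fast and slow spaces are not constructed separately. They are the range and kernel of one projection, so transversality needs no proof and temperedness takes one line.
- There is no induction on exponents, and no restricted, quotient or dual cocycle.
- No singular numbers or convergence estimates for subspaces are needed. All projections are limits in operator norm.

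Several ingredients have precedents. Defining the exponents by volumes follows [1, 9, 16], and centred windows follow Lee [13]. Choosing a nearly maximal determinant is the maximal-volume principle of matrix approximation [10]. Lemma 2 is analogous to the Cramer's rule bounds for Green's functions in localization theory [2]. The comparison of projections is in the spirit of the theory of exponential dichotomies [3]. Strengthenings of Kingman's theorem like Lemma 4 appear in [13, 17]. Our proof of that lemma uses a standard telescoping argument, usually credited to Mañé [15].

## 3. Volumes and Cramer's rule

A *$k$-form* is a bounded alternating $k$-linear scalar function $\alpha$ on $X$, with norm $\|\alpha\|=\sup_{x\in B^k}|\alpha(x)|$. A $0$-form is a scalar. For $x=(x_1,\dots,x_k)$ write $Tx=(Tx_1,\dots,Tx_k)$, and define
$$D_k(T)=\sup\{|\alpha(Tx)|:\ \alpha\text{ a $k$-form},\ \|\alpha\|\le1,\ x\in B^k\}.$$

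For $v\in X$ and $\varphi\in X^*$ we use the usual operations
$$(T^*\alpha)(x)=\alpha(Tx),\qquad \iota_v\alpha=\alpha(v,\cdot,\dots,\cdot),$$
$$(\varphi\wedge\alpha)(x_0,\dots,x_k)=\sum_{r=0}^k(-1)^r\varphi(x_r)\,\alpha(x_0,\dots,\widehat{x_r},\dots,x_k).$$
Directly from the definitions,
$$\|T^*\alpha\|\le D_k(T)\|\alpha\|,\qquad \|\iota_v\alpha\|\le\|v\|\|\alpha\|,\qquad \|\varphi\wedge\alpha\|\le(k+1)\|\varphi\|\|\alpha\|. \tag{1}$$
We have $D_0(T)=1$ and $D_1(T)=\|T\|$, and (1) gives
$$D_k(T'T)\le D_k(T')D_k(T),\qquad D_{k+1}(T)\le\|T\|D_k(T). \tag{2}$$

For each $k$, the supremum defining $D_k(T)$ can be taken over a **fixed countable list** of pairs $(\alpha,x)$, independent of $T$. To see this, for each $y$ in a countable dense subset of $X^k$ choose a sequence of forms approaching $\sup_{\|\alpha\|\le1}|\alpha(y)|$. Forms of norm at most $1$ are uniformly Lipschitz on bounded sets, so the chosen forms give this supremum for every $y$. Pair them with a countable dense subset of $B^k$. In particular, $D_k(L^{(n)}_\omega)$ is measurable in $\omega$.

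**Lemma 1.** $\limsup_{k\to\infty}D_k(T)^{1/k}\le2\|T\|_{\rm ic}$.

*Proof.* Cover $T(B)$ by $N$ balls of radius $\rho$. Given $x\in B^k$, sort the vectors $Tx_r$ into at most $N$ groups, each contained in one ball. In each group, subtract one member from all the others. This does not change $\alpha(Tx)$. The unchanged vectors, at most $N$ in number, have norm at most $\|T\|$, and the others now have norm at most $2\rho$. Hence
$$D_k(T)\le(2\rho)^k\max\{1,\|T\|/(2\rho)\}^N .$$
Take $k$th roots, let $k\to\infty$, and then let $\rho\downarrow\|T\|_{\rm ic}$. ∎

Given operators $T_i$, write $T_{j,i}=T_{j-1}\cdots T_i$ for $i<j$, and $T_{i,i}=I$. In the next lemma, $R$ runs the fast part backwards and $S$ runs the slow part forwards.

**Lemma 2 (Cramer's rule on a window).** *Let $p<q$ and $D_k(T_{q,p})>0$. For $p\le i\le j\le q$ there are projections $P_i$ of rank $k$ and operators $R_{i,j}$, $S_{j,i}$ such that*
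$$R_{i,j}T_{j,i}=P_i,\qquad T_{j,i}R_{i,j}=P_j,\qquad S_{j,i}=T_{j,i}(I-P_i)=(I-P_j)T_{j,i}, \tag{3}$$
$$\|R_{i,j}\|\le k\,C_{i,j}\,D_{k-1}(T_{j,i}),\qquad \|S_{j,i}\|\le(k+1)\,C_{i,j}\,D_{k+1}(T_{j,i}), \tag{4}$$
*where*
$$C_{i,j}=\frac{2D_k(T_{q,j})\,D_k(T_{i,p})}{D_k(T_{q,p})}.$$
*If the $T_i$ depend strongly measurably on $\omega$, so do the $P_i$.*

*Proof.* For $k=0$, take $P_i=R_{i,j}=0$ and read the first bound in (4) as $0$.

Let $k\ge1$. Take the first pair $(\alpha,x)$ in the fixed list for which $\Delta=\alpha(T_{q,p}x)$ satisfies $|\Delta|>\frac12D_k(T_{q,p})$. Push the vectors forward and pull the form back:
$$y^i=T_{i,p}x,\qquad \alpha_i=T_{q,i}^*\alpha.$$
Then $\alpha_i(y^i)=\Delta$ for every $i$. Define
$$R_{i,j}v=\frac1\Delta\sum_{r=1}^k\alpha_j(y^j_1,\dots,y^j_{r-1},v,y^j_{r+1},\dots,y^j_k)\;y^i_r,\qquad P_i=R_{i,i}.$$
The measurability assertion is clear from this formula.

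Since $\alpha_i$ is alternating and $\Delta\neq0$, the vectors $y^i_1,\dots,y^i_k$ are independent and $P_i$ fixes each of them. So $P_i$ is a projection onto their span. The relations $\alpha_i=T_{j,i}^*\alpha_j$ and $y^j=T_{j,i}y^i$ give the first two identities in (3). These imply $T_{j,i}P_i=T_{j,i}R_{i,j}T_{j,i}=P_jT_{j,i}$, so the last identity in (3) defines $S_{j,i}$.

Let $\varphi\in X^*$ and $v\in X$. Expanding the wedge products gives
$$\Delta\,\varphi(R_{i,j}v)=\big(\varphi\wedge T_{j,i}^*(\iota_v\alpha_j)\big)(y^i),$$
$$\Delta\,\varphi(S_{j,i}v)=\big(\iota_v\,T_{j,i}^*(\varphi\wedge\alpha_j)\big)(y^i).$$
In the first line, the sign $(-1)^{r-1}$ of the $r$th term is absorbed by moving $v$ from the first slot to the $r$th. In the second line, with $w=T_{j,i}v$, the right side is
$$(\varphi\wedge\alpha_j)(w,y^j_1,\dots,y^j_k)=\Delta\varphi(w)-\Delta\varphi(P_jw).$$

Finally, $\|\alpha_j\|\le D_k(T_{q,j})$, and $|\beta(y^i)|\le\|\beta\|D_k(T_{i,p})$ for every $k$-form $\beta$. Apply (1) to the two formulas. The operator $T_{j,i}^*$ acts on a $(k-1)$-form in the first and on a $(k+1)$-form in the second, which gives (4). ∎

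One consequence is that for $k\ge1$,
$$D_{k-1}(T)D_{k+1}(T)\le4k(k+1)\,D_k(T)^2. \tag{5}$$
To prove this, assume $D_{k+1}(T)>0$, so that $D_{k-1}(T)>0$ by (2). Apply Lemma 2 to $T_0=T$ on the window $[0,1]$, in degree $k+1$ (unprimed) and in degree $k-1$ (primed). Comparing ranks, there is $v\ne0$ with $P_0v=v$ and $P'_0v=0$. Then $v=R_{0,1}S'_{1,0}v$, so
$$1\le\|R_{0,1}\|\,\|S'_{1,0}\|\le\frac{2(k+1)D_k(T)}{D_{k+1}(T)}\cdot\frac{2kD_k(T)}{D_{k-1}(T)}.$$

## 4. Growth rates

By (2) and Kingman's theorem, the limits
$$\Lambda_k=\lim_n\tfrac1n\log D_k(L^{(n)}_\omega)\in[-\infty,\infty)$$
exist and are constant almost surely. We have $\Lambda_0=0$, $\Lambda_1=\lambda^*$ and $\Lambda_{k+1}\le\Lambda_k+\lambda^*$. For $k\ge1$, put $\mu_k=\Lambda_k-\Lambda_{k-1}$ if $\Lambda_k$ is finite, and $\mu_k=-\infty$ otherwise.

**Lemma 3.** *We have $\lambda^*=\mu_1\ge\mu_2\ge\cdots$ and $\lim_k\mu_k\le\kappa^*$.*

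*Proof.* Monotonicity follows from (5). Hence, for all $k,n\ge1$,
$$\mu_k\le\frac{\Lambda_k}k\le\frac1n\int\frac1k\log D_k(L^{(n)}_\omega)\,d\mathbb P .$$
The integrand is at most the integrable function $\log^+\|L^{(n)}_\omega\|$. By Fatou's lemma and Lemma 1,
$$\lim_k\mu_k\le\frac{\log2}n+\frac1n\int\log\|L^{(n)}_\omega\|_{\rm ic}\,d\mathbb P .$$
The right side tends to $\kappa^*$ as $n\to\infty$. ∎

From now on $T_i=L_{\sigma^i\omega}$. Terms written $o(n)$ are finite and may depend on $\omega$ and on fixed parameters. They are **uniform in the time indices $i,j$** in the stated range.

**Lemma 4.** *There is an invariant set $\Omega_0$ of full measure on which the following hold for every $k\ge0$. For each real $c\ge\Lambda_k$,*
$$D_k(T_{j,i})\le e^{c(j-i)+o(n)}\qquad(-n\le i\le j\le n).$$
*If $\Lambda_k$ is finite, then also $D_k(T_{n,-n})\ge e^{2n\Lambda_k-o(n)}$.*

*Proof.* Put $f_0=0$ and $f_m(\omega)=\log D_k(L^{(m)}_\omega)$ for $m\geq1$. For rational $c\ne\Lambda_k$, define
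$$h=\sup_{m\ge0}(f_m-mc)\ \text{ if }c>\Lambda_k,\qquad h=\sup_{m\ge0}(mc-f_m)\ \text{ if }c<\Lambda_k .$$
Then $0\le h<\infty$ almost surely. (In the second case no $f_m$ equals $-\infty$, since all later terms would too.) The inequality $f_{m+1}\le f_1+f_m\circ\sigma$ gives, in the two cases respectively,
$$h-h\circ\sigma\le f_1^++|c|,\qquad h\circ\sigma-h\le f_1^++|c|.$$

Thus $h\circ\sigma-h$ is bounded on one side by an integrable function. Birkhoff's theorem applies to it, for both $\sigma$ and $\sigma^{-1}$, with a possibly infinite limit. The sums telescope, so $h(\sigma^n\omega)/n$ has an almost sure limit as $n\to\pm\infty$. Since $h\circ\sigma^n/n\to0$ in probability, that limit is $0$. Hence $\max_{|i|\le n}h(\sigma^i\omega)=o(n)$.

Let $\Omega_0$ be an invariant set of full measure on which this holds for all $k$ and all rational $c\neq\Lambda_k$, and on which all the Kingman limits above hold. By the definition of $h$,
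$$\log D_k(T_{j,i})\le c(j-i)+h(\sigma^i\omega)\quad(c>\Lambda_k),$$
$$\log D_k(T_{n,-n})\ge2nc-h(\sigma^{-n}\omega)\quad(c<\Lambda_k).$$
Since $j-i\le2n$, letting $c$ tend to $\Lambda_k$ finishes the proof. ∎

## 5. The projection at a gap

Call $k\ge1$ a *gap* if $\mu_k>\mu_{k+1}$. In that case $\mu_k$ and $\Lambda_k$ are finite.

**Proposition 5.** *For each gap $k$ there is a strongly measurable family of rank $k$ projections $Q(\omega)=Q_k(\omega)$, $\omega\in\Omega_0$, with the following properties.*

1. *$L_\omega Q(\omega)=Q(\sigma\omega)L_\omega$, and $\|Q\|$ is tempered.*
2. *If $Q(\omega)v\ne0$, then $\liminf_n\frac1n\log\|L^{(n)}_\omega v\|\ge\mu_k$.*
3. *$\limsup_n\frac1n\log\|L^{(n)}_\omega(I-Q(\omega))\|\le\mu_{k+1}$.*
4. *If $k<k'$ are gaps, then $Q_kQ_{k'}=Q_{k'}Q_k=Q_k$.*
5. *Let $Z(\omega)$ be a measurable family of nonzero finite-dimensional subspaces. If $L_\omega Z(\omega)=Z(\sigma\omega)$ and $Z\cap\ker Q=\{0\}$ almost surely, then $Z\subset\operatorname{ran}Q$ almost surely.*

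*Proof.* Fix $\omega\in\Omega_0$. Apply Lemma 2 in degree $k$ on the window $[-2n,2n]$, and call the resulting operators $P^{(n)}_i$, $R^{(n)}_{i,j}$, $S^{(n)}_{j,i}$. Lemma 4 gives $C_{i,j}\le e^{-\Lambda_k(j-i)+o(n)}$. Now use Lemma 4 in degrees $k\pm1$ in (4). For each real $b\ge\mu_{k+1}$, and for $-2n\le i\le j\le2n$, we get
$$\|R^{(n)}_{i,j}\|\le e^{-\mu_k(j-i)+o(n)},\qquad \|S^{(n)}_{j,i}\|\le e^{b(j-i)+o(n)}. \tag{6}$$
(The parameter $b$ allows for $\mu_{k+1}=-\infty$.)

**Comparing two windows.** Consider two applications of Lemma 2 to the same sequence, one unprimed and one primed. They may have any degrees, and any windows containing $[i-n,i+n]$. By (3),
$$P_i(I-P'_i)=R_{i,i+n}\,S'_{i+n,i},\qquad (I-P'_i)P_i=S'_{i,i-n}\,R_{i-n,i}. \tag{7}$$
The same holds with the roles exchanged. Since $P-P'=P(I-P')-(I-P)P'$, we obtain
$$\boxed{\,P_i-P'_i=R_{i,i+n}\,S'_{i+n,i}-S_{i,i-n}\,R'_{i-n,i}.\,} \tag{8}$$

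**Convergence.** Choose a real $b\in[\mu_{k+1},\mu_k)$ and fix $0<\delta<\mu_k-b$. By (6) and (8),
$$\max_{|i|\le n}\|P^{(n)}_i-P^{(n+1)}_i\|\le e^{-(\mu_k-b)n+o(n)}. \tag{9}$$
So each sequence $(P^{(n)}_i)_n$ converges in norm. Put
$$Q(\omega)=\lim_nP^{(n)}_0 .$$
This is a strongly measurable projection. It has rank $k$, because if two projections are at distance less than $1$, then each is injective on the range of the other.

Fix $i$. After shifting indices, the construction at $\sigma^i\omega$ is an application of Lemma 2 to our sequence on the window $[i-2n,i+2n]$. It satisfies the bounds (6) on that window, since $\sigma^i\omega\in\Omega_0$. For $n\ge|i|$, compare it with the window $[-2n,2n]$ by (8). This shows that $\lim_nP^{(n)}_i=Q(\sigma^i\omega)$. Summing (9) now gives
$$\max_{|i|\le n}\|Q(\sigma^i\omega)-P^{(n)}_i\|\le e^{-\delta n}\qquad\text{for all large }n. \tag{10}$$

**Property 1.** Let $n\to\infty$ in $T_0P^{(n)}_0=P^{(n)}_1T_0$. For temperedness, (6) and (10) give, for large $n$,
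$$1\le\|Q(\sigma^{\pm n}\omega)\|\le\|R^{(n)}_{\pm n,\pm n}\|+1\le e^{o(n)}.$$

**Property 2.** By (3) and (6),
$$\|P^{(n)}_0v\|=\|R^{(n)}_{0,n}L^{(n)}_\omega v\|\le e^{-\mu_kn+o(n)}\|L^{(n)}_\omega v\|.$$
The left side tends to $\|Q(\omega)v\|>0$.

**Property 3.** Given any real $b\ge\mu_{k+1}$, fix an integer $N\ge1$ with $\lambda^*-\delta N<b$. Apply (6) and (10) with $Nn$ in place of $n$. Since $N$ is fixed, for large $n$ we have
$$\|L^{(n)}_\omega(I-Q(\omega))\|\le\|S^{(Nn)}_{n,0}\|+\|L^{(n)}_\omega\|\,e^{-\delta Nn}\le e^{bn+o(n)}.$$

**Property 4.** Use (7) at $i=0$ on the window $[-2n,2n]$, with degree $k$ unprimed and degree $k'$ primed. Since $\mu_{k'+1}<\mu_k$, both right sides tend to $0$ by (6). Thus $Q_k(I-Q_{k'})=(I-Q_{k'})Q_k=0$.

**Property 5.** Put
$$\eta(\omega)=\min\{\|Q(\omega)z\|:z\in Z(\omega),\ \|z\|=1\}>0 .$$
Every unit vector $u$ lies within $2\operatorname{dist}(u,Z)$ of a unit vector of $Z$. So $\eta$ is the infimum of $\|Qu\|+2\|Q\|\operatorname{dist}(u,Z)$ over a countable dense set of unit vectors $u$, and is therefore measurable. By Poincaré recurrence, for almost every $\omega$ there is $\varepsilon>0$ such that $\eta(\sigma^{-n}\omega)\ge2\varepsilon$ for infinitely many $n\geq1$.

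Let $z\in Z(\omega)$, and write $z=T_{0,-n}z_n$ with $z_n\in Z(\sigma^{-n}\omega)$. For large such $n$, (10) and (3) give
$$\varepsilon\|z_n\|\le\|P^{(n)}_{-n}z_n\|=\|R^{(n)}_{-n,0}z\|.$$
Along these $n$, by (6),
$$\|(I-P^{(n)}_0)z\|=\|S^{(n)}_{0,-n}z_n\|\le\varepsilon^{-1}\|S^{(n)}_{0,-n}\|\,\|R^{(n)}_{-n,0}\|\,\|z\|\longrightarrow0 .$$
Hence $z=Q(\omega)z$. ∎

## 6. Proof of the theorem

Let $\lambda_1>\lambda_2>\cdots$ be the distinct values of $(\mu_k)$ that exceed $\kappa^*$, and let $l$ be their number. By Lemma 3, $\lambda_1=\lambda^*$, each $\lambda_s$ occurs finitely often, and $\lambda_s\to\kappa^*$ if $l=\infty$.

Let $k_s$ be the last index at which $\lambda_s$ occurs. It is a gap. Moreover, $\mu_{k_s+1}=\lambda_{s+1}$ if $s<l$, and $\mu_{k_l+1}\le\kappa^*$ if $l<\infty$. With $k_0=0$ and $E_0=0$, define
$$E_s=Q_{k_s},\qquad Y_s=\operatorname{ran}(E_s-E_{s-1}),\qquad V_{s+1}=\ker E_s,\qquad m_s=k_s-k_{s-1}.$$

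**(a)** By Property 4, $E_s-E_{s-1}$ is a projection of rank $m_s$, and
$$I-E_{s-1}=(E_s-E_{s-1})+(I-E_s)$$
is a sum of two projections that annihilate each other. Hence $V_s=Y_s\oplus V_{s+1}$.

**(c)** Let $v\in V_s\setminus V_{s+1}$. Property 2 at $k_s$ gives the lower bound $\lambda_s$. Property 3 at $k_{s-1}$, or the definition of $\lambda^*$ if $s=1$, gives the same upper bound. For $v\in V$, Property 3 gives the upper bound $\inf_s\mu_{k_s+1}\le\kappa^*$.

**(b)** Property 1 gives the inclusions. By (c), $L_\omega$ is injective on $Y_s(\omega)$. Comparing dimensions, its image is all of $Y_s(\sigma\omega)$.

**(d)** The projections $E_s$, $I-E_s$ and $E_s-E_{s-1}$ are strongly measurable. When nonzero, their norms lie between $1$ and $1+\|E_s\|+\|E_{s-1}\|$, so they are tempered. The graph of $V$ is the measurable set $\bigcap_s\{(\omega,v):E_s(\omega)v=0\}$.

Enumerate a countable dense subset of $X^{m_s}$, and take the first tuple whose image under $E_s(\omega)-E_{s-1}(\omega)$ is linearly independent. This image is a measurable basis of $Y_s(\omega)$. The span depends continuously on an independent tuple, so $Y_s$ is measurable into the Grassmannian.

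If $X^*$ is separable, the finite-rank operators are separable in norm. For each such operator $F$, the function $\|E_s(\omega)-F\|$ is measurable, so $E_s$ is measurable for the norm topology. The kernels of two projections $E,E'$ are at Grassmannian distance at most $2\|E-E'\|$. Hence $V_{s+1}$ is measurable into the Grassmannian.

**(e)** Put $\chi_\omega(v)=\limsup_n\frac1n\log\|L^{(n)}_\omega v\|$. For any data satisfying (a)–(c), the $\lambda_s$ are exactly the values of $\chi_\omega$ above $\kappa^*$, and
$$V_s(\omega)=\{\chi_\omega\le\lambda_s\},\qquad V(\omega)=\{\chi_\omega\le\kappa^*\}.$$
So the exponents, the slow spaces and the multiplicities are determined.

Let $Y'_s$ be another measurable complement of $V_{s+1}$ in $V_s$ satisfying (b). Property 5 gives
$$Y'_s\subset\operatorname{ran}E_s\cap\ker E_{s-1}=Y_s$$
almost surely. The dimensions agree, so $Y'_s=Y_s$. ∎

## 7. Two examples concerning the formulation

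**Infinitely many exponents.** Let $\Omega$ be a point, and let $X$ be the space of convergent sequences with the supremum norm. The operator $L(x_n)_{n\ge1}=(x_n/n)_{n\geq1}$ is compact. Here $\lambda_s=-\log s$, the space $Y_s$ is the $s$th coordinate axis, and $V=\{0\}$. The closed span of these spaces is $c_0\ne X$. So (a) cannot be strengthened to a convergent infinite direct sum.

**Nonseparable dual.** Let $\sigma$ be the fair Bernoulli shift on $\{-1,1\}^{\mathbb Z}$. Let $X=\ell^1$, with basis $e_0,e_1,\dots$, and put
$$L_\omega x=\varphi_\omega(x)e_0,\qquad \varphi_\omega(x)=x_0+\sum_{n\ge1}\omega_nx_n .$$
Then $L^{(n)}_\omega=L_\omega$, $\lambda^*=0$, $\kappa^*=-\infty$ and $V(\omega)=\ker\varphi_\omega$.

Suppose $\omega_n\ne\omega'_n$ for some $n\ge1$. The unit vector $v=(e_n-\omega_ne_0)/2$ lies in $V(\omega)$ and satisfies $|\varphi_{\omega'}(v)|=1=\|\varphi_{\omega'}\|$. Thus distinct values of $V$ are at distance at least $1$, and every set of such values is closed in the Grassmannian.

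If $V$ were measurable into the Grassmannian, every subset of $\{-1,1\}^{\mathbb N}$ would be measurable for the completed Bernoulli measure, which is false. So the hypothesis on $X^*$ in that clause of (d) cannot be dropped. This difficulty with slow spaces is known; see Horan [11] and the introduction of [13].
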